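\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defi}{Definition}[section]

\begin{document}

\begin{center}
{\Large\bf From sliced transportation to optimal transportation:\\ the sharp exponents}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how large the Wasserstein distance $W_p(\mu,\nu)$ can be when the sliced distance $SW_p(\mu,\nu)$ is small. Here $\mu,\nu$ are probability measures on the unit ball of $\R^d$, $d\ge2$. For $p=1$ the sharp H\"older exponent is known to be $1/d$.

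For every $1<p<\infty$ we prove that
$$\sup\{W_p(\mu,\nu)\ ;\ SW_p(\mu,\nu)\le t\}\asymp t^{\alpha},\qquad
\alpha=\min\Big(\frac{p}{2p+d-2},\ \frac2{d+2},\ \frac1p\Big).$$
No logarithm is lost, even at the transitions between the three regimes. In particular $W_2\le C\,SW_2^{2/(d+2)}$, and this cannot be improved. We also find the sharp exponent for the max-sliced distance.

The extremal measures are built on Wolansky's distinction between mass which is relayed through a background measure and mass which has to jump. We construct backgrounds which relay mass in every projection but give no such gain in $\R^d$.

As an application we obtain estimates with sharp exponents for measures of unbounded support, under a moment condition.
\end{abstract}

\section{Introduction}
\subsection{Notation}
\begin{itemize}
\item $d\ge2$. $B$ is the closed unit ball of $\R^d$, and $B(x,a)$ is the closed ball of center $x$ and radius $a$.
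\item $\Sp$ is the unit sphere and $d\theta$ is the uniform probability measure on it.
\item ${\cal M}_1(B)$ denotes the Borel probability measures on $B$.
\item For non-negative $\mu,\nu$ of equal mass, $W_p^p(\mu,\nu)$ is the least value of $\int|x-y|^pd\pi$ over couplings $\pi$. $W_\infty(\mu,\nu)$ is the least value of the maximal displacement.
\item $\mu^\theta$ is the image of $\mu$ under $x\mapsto x\cdot\theta$.
\item $\hat g(\xi)=\int g(x)e^{-ix\cdot\xi}dx$.
\item $c,C$ are positive constants depending only on $d$ and on the exponents in the statement. $C_k$ may also depend on $k$. We write $X\asymp Y$ if $cY\le X\le CY$.
\end{itemize}

\subsection{Background}
For $1\le p,q\le\infty$ put
\be\label{sw} SW_{p,q}(\mu,\nu):=\big\|W_p(\mu^\theta,\nu^\theta)\big\|_{L^q(d\theta)}. \ee
The {\it sliced Wasserstein distance} of [RPDB] is $SW_p:=SW_{p,p}$, and the {\it max-sliced distance} is $SW_{p,\infty}$. The whole family is studied in [KT]. On probability measures, $SW_{p,q}$ is non-decreasing in $p$ and in $q$, and $SW_{p,q}\le W_p$. These distances are widely used in place of $W_p$, because transport on a line is explicit. The question is how much is lost by the substitution.

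Bonnotte [B] proved that on ${\cal M}_1(B)$
$$W_p\le C\,SW_p^{1/(p(d+1))}.$$
For $p=1$, Carlier, Figalli, M\'erigot and Wang [CFMW] improved the exponent to $1/d$ and showed that $1/d$ is optimal. Since $W_p^p\le2^{p-1}W_1$ on $B$, their result gives the exponent $1/(pd)$ for general $p$. Bobkov and G\"otze [BG] proved $W_1\le C\,SW_{1,\infty}^{2/(d+2)}$. Park and Slep\v cev [PS] compared $SW_2$ with a Sobolev norm of order $-(d+1)/2$, under upper and lower bounds on the densities.

To our knowledge the optimal exponent was not known for any $p>1$. The difficulty is that $W_p$, unlike $W_1$, does not depend on $\mu-\nu$ alone. Mass common to the two measures affects both sides of the inequality.

\subsection{A gap which the projections do not see}
The effect of common mass is the subject of Wolansky's paper [W], which compares $\sigma+\eps\delta_{x_0}$ with $\sigma+\eps\delta_{x_1}$. If a gap in the support of $\sigma$ separates the two points, the distance is of order $\eps^{1/p}$. This is called {\it teleportation} there. If $\sigma$ is thick enough between the points, each part of it can move a little and pass the excess on, and the distance drops to order $\eps$. The proof in [W] shifts a quantile function. We call this mechanism a {\it relay}.

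We make both things happen for the same pair of measures. A spherical shell has a hole, but none of its projections has one. Moving a mass $\eps$ from the center to the shell therefore costs $\eps^{1/p}$ in $W_p$ and only $\eps$ in $SW_p$. This accounts for the exponent $1/p$. As far as we recall, the fact that slicing can hide a gap was already noticed in [PS].

\subsection{A concentrated background}
The other two exponents come from a more efficient relay, which we outline here and construct in Section \ref{hubsec}.

An oscillation across a plate of thickness $h$ is visible essentially only from directions within an angle $h$ of the normal. Superpose many such plates, all passing through the origin. Every projection then shows an imbalance mainly within distance $h$ of the origin. A background which puts a fixed share of its mass in $B(0,h)$ has density of order $1/h$ there, in all projections at once. It relays the imbalance at very low cost, and it leaves $W_1$ unchanged. For $p=2$ this gives the exponent $2/(d+2)$, below the value $2/(d+1)$ suggested by the Sobolev norm.

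\subsection{Application: measures of unbounded support}
For measures with bounded moments of order $m>1$, the estimate of [BG] has the exponent $2/(dm'+2)$, where $m'=m/(m-1)$. Theorem \ref{T3} raises it to $2/(d+2)$ for every $m>1$, with a constant depending on $d$ and $m$. The same theorem gives $W_2\le C\,SW_2^{2/(d+2)}$ on $\R^d$ if $d\ge3$ and $m>2d/(d-2)$.

\section{Detailed statement of the results}
\begin{defi}
For $1\le r<\infty$, $1\le p,q\le\infty$ and $0<t\le1$ let
$$\omega_{r,p,q}(t):=\sup\{W_r(\mu,\nu)\ ;\ \mu,\nu\in{\cal M}_1(B),\ SW_{p,q}(\mu,\nu)\le t\},$$
$$\gamma(q):=2+\frac{d-2}{\min(q,2)}.$$
\end{defi}

\subsection{Bounded support}
\begin{theorem}\label{T1}
Let $1\le p<\infty$. Then $\omega_{p,p,p}(t)\asymp t^\alpha$, where
$$\alpha=\begin{cases}
p/(2p+d-2)&\text{if }1\le p\le2,\\
2/(d+2)&\text{if }2\le p\le(d+2)/2,\\
1/p&\text{if }p\ge(d+2)/2.
\end{cases}$$
For the max-sliced distance, $\omega_{p,p,\infty}(t)\asymp t^{\min(1/p,\,2/(d+2))}$.
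\end{theorem}

This follows from a more general statement, in which the three exponents vary independently.

\begin{theorem}\label{T2}
Let $1\le r<\infty$, $1\le p,q\le\infty$ and $\beta:=1/\max(r,\gamma(q))$.
\begin{description}
\item{i)} In all cases $\omega_{r,p,q}(t)\ge ct^\beta$.
\item{ii)} If $r\ne\gamma(q)$, or if $\min(p,q)\ge2$, then $\omega_{r,p,q}(t)\le Ct^\beta$.
\item{iii)} In the remaining case $\omega_{r,p,q}(t)\le C(t\ln(2/t))^\beta$.
\end{description}
\end{theorem}

To obtain Theorem \ref{T1} take $r=p$ and $q\in\{p,\infty\}$. Since $\gamma\ge2$, the equality $r=\gamma(q)$ then forces $p,q\ge2$, so (ii) always applies.

\begin{remark}
The exponent $\beta$ does not depend on the distance $W_p$ used on the lines. We do not know whether the logarithm in (iii) is needed. We claim no novelty for the cases $r=p=1$, $q\in\{1,\infty\}$, which are the settings of {\em [CFMW]} and {\em [BG]}.
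\end{remark}

\subsection{Unbounded support}
\begin{theorem}\label{T3}
Let $1\le q\le\infty$, $1\le r<\gamma:=\gamma(q)$ and $m>r(\gamma-1)/(\gamma-r)$. If $\mu,\nu$ are probability measures on $\R^d$ with $\int|x|^md\mu\le1$ and $\int|x|^md\nu\le1$, then
$$W_r(\mu,\nu)\le C\,SW_{1,q}(\mu,\nu)^{1/\gamma}.$$
\end{theorem}

\begin{remark}
The exponent is optimal by Theorem \ref{T2}-(i). The estimate fails if $m<r(\gamma-1)/(\gamma-r)$. Indeed, for $\nu=\delta_0$ and $\mu=(1-R^{-m})\delta_0+R^{-m}\delta_x$ with $|x|=R\to\infty$, we have $W_r=R^{1-m/r}$ and $SW_{1,q}\le R^{1-m}$.
\end{remark}

\section{Proofs of the lower bounds}
\begin{proposition}\label{gap}
For all small $\eps>0$ there are $\mu,\nu\in{\cal M}_1(B)$ with $SW_{\infty,\infty}(\mu,\nu)\le C\eps$ and $W_r(\mu,\nu)\ge\eps^{1/r}/2$ for every $r\ge1$.
\end{proposition}

\begin{proposition}\label{hub}
Let $1\le q\le\infty$. For all small $h>0$ there are $\mu,\nu\in{\cal M}_1(B)$ with $SW_{\infty,q}(\mu,\nu)\le Ch^{\gamma(q)}$ and $W_1(\mu,\nu)\ge ch$.
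\end{proposition}

These give Theorem \ref{T2}-(i) for small $t$, and then for all $t\le1$ by monotonicity. Both rest on the following form of the quantile argument in Section 3.2 of [W].

\begin{lemma}[Relay]\label{relay}
Let $\rho,\eta_1,\eta_2$ be finite non-negative measures on $\R$, where $\eta_1,\eta_2$ have equal mass. Put $G(s):=(\eta_1-\eta_2)((-\infty,s])$. If $\delta>0$ and
$$|G(s)|\le\rho((s,s+\delta])\quad\text{for all }s,$$
then $W_\infty(\rho+\eta_1,\rho+\eta_2)\le\delta$.
\end{lemma}
\begin{proof}
Let $F_i$ be the distribution function of $\rho+\eta_i$. Then
$$F_1(s)=F_2(s)+G(s)\le F_2(s)+\rho((s,s+\delta])\le F_2(s+\delta).$$
Likewise $F_2(s)\le F_1(s+\delta)$. So the two quantile functions differ by at most $\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{gap}}
Let $\sigma$ be the uniform probability measure on $\{1/2\le|x|\le1\}$. Fix $x_1$ with $|x_1|=1/2$ and put
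$$\mu:=(1-\eps)\sigma+\eps\delta_0,\qquad\nu:=(1-\eps)\sigma+\eps\delta_{x_1}.$$
The atom at $0$ must travel a distance at least $1/2$, so $W_r^r\ge2^{-r}\eps$.

For $|s|\le3/4$ the shell contains the points $s\theta+y$ with $y\perp\theta$ and $1/2\le|y|\le3/5$. Hence $\sigma^\theta$ has density at least $c$ on $[-3/4,3/4]$. The function $G$ of the two projected atoms is bounded by $\eps$ and vanishes outside $[-1/2,1/2]$. Lemma \ref{relay} applies with $\delta=C\eps$, for every $\theta$. \hfill$\Box$

\subsection{Proof of Proposition \ref{hub}}\label{hubsec}
Random superposition of oscillating plates is a classical device in harmonic analysis. Here we combine it with a background adapted to the plates. Let $h\le1/8$.

\medskip\noindent{\it Step 1: the background.}
Let $\sigma_h\in{\cal M}_1(B)$ have density proportional to $(h+|x|)^{-d-1}$. The integral of this function is at most $C/h$. For $|s|\le3/4$, the slice $B\cap\{x\cdot\theta=s\}$ contains a $(d-1)$-ball of radius $(h+|s|)/2$ on which $h+|x|\le2(h+|s|)$. So $\sigma_h^\theta$ has density at least $ch(h+|s|)^{-2}$ there. Consequently
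\be\label{back}
\sigma_h^\theta((s,s+\delta])\ge c\,\delta\,\frac{h}{(2h+|s|)^2}\qquad\text{for }|s|\le5/8,\ \ 0<\delta\le h.
\ee

\noindent{\it Step 2: one plate.}
Fix $v\in C_c^\infty(-1,1)$ and $0<c_0<1/8$ such that $u:=v^{(d+2)}$ satisfies $u\ge1$ on $[-2c_0,2c_0]$. Fix $\chi\in C_c^\infty(-1/2,1/2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1/4,1/4]$. For $e\in\Sp$ put
$$U_e(x):=u(x\cdot e/h)\,\chi\big(|x-(x\cdot e)e|\big),\qquad
G_{e,\theta}(s):=\int_{x\cdot\theta\le s}U_e\,dx.$$
Then $U_e$ is supported in $\frac58B$, $\int U_e=0$, $|U_e|\le C$ and $\|U_e\|_2^2\le Ch$. Also $|G_{e,\theta}|\le Ch$.

Write $\theta=be+\kappa e'$, where $e'\perp e$ is a unit vector and $\kappa\ge0$. Put
$$\Lambda=\Lambda(e,\theta):=1+\kappa/h.$$
The function $G_{e,\theta}$ vanishes for $|s|>\min(h\Lambda,5/8)$. Let $X(z)$ be the integral of $\chi(|y|)$ over $\{y\perp e\ ;\ y\cdot e'\le z\}$. It does not depend on $e,e'$, and it is smooth with bounded derivatives. If $\kappa>0$, integration by parts gives
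$$G_{e,\theta}(s)=h\int u(z)X\Big(\frac{s-bhz}\kappa\Big)dz
=h\Big(\frac{bh}\kappa\Big)^{d+2}\int v(z)X^{(d+2)}\Big(\frac{s-bhz}\kappa\Big)dz.$$
Hence $|G_{e,\theta}|\le Ch\Lambda^{-d-2}$ in all cases. On the support of $G_{e,\theta}$ we have $2h+|s|\le3h\Lambda$, so
\be\label{plate}
|G_{e,\theta}(s)|\le Ch^2\Lambda^{-d}\,\frac{h}{(2h+|s|)^2}.
\ee

\noindent{\it Step 3: many plates.}
Let ${\cal N}$ be a maximal $h$-separated subset of $\Sp$, so $\#{\cal N}\asymp h^{1-d}$. Let $h^{d-2}\le\tau\le1$. Take independent variables $\eps_e$, $e\in{\cal N}$, equal to $\pm1$ with probability $\tau/2$ each and to $0$ otherwise. Put
$$U:=\sum_e\eps_eU_e,\qquad A(\theta):=\sum_e|\eps_e|\Lambda(e,\theta)^{-d},\qquad Z:=(\tau h^{2-d})^{1/2}\ge1.$$

For $n\ge1$, the condition $\kappa\le nh$ confines $e$ to within distance $Cnh$ of $\pm\theta$. It therefore holds for at most $Cn^{d-1}$ points of ${\cal N}$ when $\theta$ is fixed, and on a set of $\theta$ of measure at most $C(nh)^{d-1}$ when $e$ is fixed. It follows that $A\le C$ and $\E\int A\,d\theta\le C\tau$. Moreover $\E\|U\|_2^2\le C\tau h^{1-d}h$. Thus
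\be\label{E1}\E\|A\|_{L^q(d\theta)}\le C\tau^{1/q},\qquad \E\|U\|_1\le CZ.\ee

Let $K$ be a smooth radial probability density supported in $c_0B$, and $K_h:=h^{-d}K(\cdot/h)$. Fix $x$ with $c_0/4\le|x|\le c_0/2$, and put $w_e:=(K_h*U_e)(x)$. Then $|w_e|\le C$. We have $w_e=0$ unless $|x\cdot e|\le2h$, which holds for at most $Ch^{2-d}$ points of ${\cal N}$. On the other hand $w_e\ge1$ whenever $e$ is within distance $h$ of $\Sp\cap x^\perp$. By maximality of ${\cal N}$ there are at least $ch^{2-d}$ such points. So $Y:=(K_h*U)(x)$ satisfies
$$\E Y^2=\tau\sum w_e^2\asymp Z^2,\qquad \E Y^4\le3(\E Y^2)^2+\tau\sum w_e^4\le CZ^4.$$
By H\"older's inequality $\E|Y|\ge(\E Y^2)^{3/2}(\E Y^4)^{-1/2}\ge cZ$. Integration in $x$ gives $\E\|K_h*U\|_1\ge cZ$.

Comparing with (\ref{E1}), we find a constant $c_1>0$ and a realization of the $\eps_e$ such that
\be\label{choice}
M:=\|U\|_1\ \ge\ \|K_h*U\|_1\ \ge\ c_1\big(M+Z+Z\tau^{-1/q}\|A\|_q\big).
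\ee

\noindent{\it Step 4: the measures.}
Let $U_\pm$ be the positive and negative parts of $U$. Each has integral $M/2$. Put
$$\mu:=\tfrac12\sigma_h+M^{-1}U_+dx,\qquad\nu:=\tfrac12\sigma_h+M^{-1}U_-dx.$$
The function $K_h*\mathrm{sign}(K_h*U)$ is $(C/h)$-Lipschitz. Testing $\mu-\nu$ against it and using (\ref{choice}),
$$W_1(\mu,\nu)\ge ch\|K_h*U\|_1/M\ge ch.$$

By (\ref{back}) and (\ref{plate}), Lemma \ref{relay} applies in the direction $\theta$ with $\delta=Ch^2A(\theta)/M$. The requirement $\delta\le h$ holds for small $h$, because $A\le C$ and $M\ge c_1$. By (\ref{choice}) again,
$$SW_{\infty,q}(\mu,\nu)\le Ch^2\|A\|_q/M\le Ch^2\tau^{1/q}/Z=Ch^{(d+2)/2}\,\tau^{1/q-1/2}.$$
Choose $\tau=1$ if $q\ge2$, and $\tau=h^{d-2}$ if $q<2$. The right side is then $Ch^{\gamma(q)}$. \hfill$\Box$

\section{Proofs of the upper bounds}
By monotonicity of $SW_{p,q}$, parts (ii) and (iii) of Theorem \ref{T2} follow from the next two propositions.

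\begin{proposition}\label{noncrit}
Let $\mu,\nu\in{\cal M}_1(B)$, $SW_{1,q}(\mu,\nu)\le t\le1$ and $\gamma=\gamma(q)$. Then
$$W_r^r(\mu,\nu)\le C\begin{cases}
t^{r/\gamma}&\text{if }r<\gamma,\\
t\ln(2/t)&\text{if }r=\gamma,\\
t&\text{if }r>\gamma.\end{cases}$$
\end{proposition}

\begin{proposition}\label{crit}
Let $\mu,\nu\in{\cal M}_1(B)$, $SW_2(\mu,\nu)\le t\le1$ and $r=(d+2)/2$. Then $W_r^r(\mu,\nu)\le Ct$.
\end{proposition}

\subsection{One smooth potential in place of two}
We first bound $W_r^r$ by a linear functional of $\mu-\nu$. Bounds of this type are known on the line [R] and for $r=2$ [BB]. For $r=2$, the insertion of a regular function between two potentials is Ilmanen's lemma [I]. We use a Whitney-type construction, which works for all $r$ and separates the scales in space.

\begin{defi}
Let $J\ge0$ be an integer. A function $f\in C^\infty(\R^d)$ supported in $4B$ is {\em $(r,J)$-admissible} if $\nabla f=\sum_{j=0}^JV_j$, where the $V_j$ are smooth, supported in $4B$, and
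\be\label{adm}|D^kV_j|\le C_k\,2^{j(k+1-r)}\qquad\text{for all }k\ge0.\ee
\end{defi}

\begin{lemma}\label{insert}
Let $\mu,\nu$ be non-negative measures on $B$ of the same mass $M$, and let $J\ge0$. There is an $(r,J)$-admissible $f$ with $0\le f\le2^r$ such that
\be\label{lin}W_r^r(\mu,\nu)\le2^{r(1-J)}M+\int f\,d(\mu-\nu).\ee
Each point belongs to the supports of at most three of the $V_j$. The constants $C_k$ depend only on $k,d,r$.
\end{lemma}
\begin{proof}
By Kantorovich duality ([V], Theorem 5.10) there are continuous $\phi_0,\psi_0$ on $B$ with
$$\phi_0(x)=\min_y\big(\psi_0(y)+|x-y|^r\big),\qquad W_r^r(\mu,\nu)=\int\phi_0d\mu-\int\psi_0d\nu.$$
After adding a constant to both, $0\le\phi_0\le2^r$. Let $\delta:=2^{-J}$ and let $P$ be the nearest-point projection onto $B$. Let $\zeta$ be continuous, with $0\le\zeta\le1$, $\zeta=1$ on $B$ and $\zeta=0$ outside $2B$. The functions $\phi:=\zeta\cdot(\phi_0\circ P)$ and $\psi:=\psi_0\circ P+(2\delta)^r$ satisfy
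\be\label{pp}\phi(x)-\psi(y)\le|x-y|^r-(2\delta)^r\qquad\text{on }\R^d\times\R^d.\ee

Define
$$\ell(x):=\max\Big\{a\in[\delta,1]\ ;\ \max_{B(x,a)}\phi\le\min_{B(x,a)}\psi\Big\},\qquad b(x):=\max_{B(x,\ell(x))}\phi.$$
The value $a=\delta$ is allowed by (\ref{pp}). Inclusion of balls shows that $\ell$ is $1$-Lipschitz. By definition, $\phi\le b(x)\le\psi$ on $B(x,\ell(x))$. We claim that
\be\label{osc}|b(x)-b(y)|\le C\ell(x)^r\qquad\text{if }|x-y|\le\ell(x)/4.\ee
If $\ell(x)$ or $\ell(y)$ equals $1$, this follows from $0\le b\le2^r$. Otherwise, continuity shows that $b(x)$ is a value of both $\phi$ and $\psi$ on $B(x,\ell(x))$, and likewise for $y$. Then (\ref{pp}) gives $|b(x)-b(y)|\le(\ell(x)+\ell(y)+|x-y|)^r$, which proves (\ref{osc}).

Take a maximal family of disjoint balls $B(x_i,\ell_i/32)$, where $\ell_i=\ell(x_i)$. As $\ell$ is $1$-Lipschitz, the balls $B(x_i,\ell_i/8)$ cover $\R^d$, and the balls $B(x_i,\ell_i/4)$ have bounded overlap. So there is a smooth partition of unity $\chi_i\ge0$, with $\chi_i$ supported in $B(x_i,\ell_i/4)$ and $|D^k\chi_i|\le C_k\ell_i^{-k}$. Put
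$$f:=\sum_ib(x_i)\chi_i.$$
Then $\phi\le f\le\psi$, which gives (\ref{lin}). Also $0\le f\le2^r$, and $f$ is supported in $4B$ because $b(x_i)=0$ for $|x_i|>3$. For $k\ge1$, (\ref{osc}) yields
$$|D^kf(x)|=\Big|\sum_i(b(x_i)-b(x))D^k\chi_i(x)\Big|\le C_k\ell(x)^{r-k}.$$
Finally let $V_j:=\nabla f\sum\chi_i$, the sum being over those $i$ with $2^{-j-1}<\ell_i\le2^{-j}$. On the support of $V_j$ we have $\frac382^{-j}\le\ell\le\frac542^{-j}$. This gives (\ref{adm}) and the overlap bound.
\end{proof}

\subsection{Decomposition into functions of one variable}
For $g\in C_c^\infty(\R^d)$ put
$$Tg(\theta,s):=\frac{|\Sp|}{2(2\pi)^d}\int_\R|z|^{d-1}\hat g(z\theta)e^{izs}dz,$$
where $|\Sp|$ is the surface area. On vector fields $T$ acts componentwise. Fourier inversion in polar coordinates gives $g(x)=\int Tg(\theta,x\cdot\theta)d\theta$. This is the filtered back-projection formula of tomography [N]. Writing $f_\theta:=Tf(\theta,\cdot)$, we have
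\be\label{ridge}
\int f\,d(\mu-\nu)=\int\Big(\int f_\theta\,d(\mu^\theta-\nu^\theta)\Big)d\theta,\qquad
f_\theta'(s)=\theta\cdot T(\nabla f)(\theta,s).
\ee

\begin{lemma}\label{mixed}
Let $\lambda\ge1$, and let $g$ be supported in $4B$ with $|D^kg|\le C_k\lambda^k$ for all $k\ge0$. Then
\be\label{inf}|Tg|\le C\lambda^{d-1},\qquad|\partial_sTg|\le C\lambda^d.\ee
Moreover, with $1/q+1/q'=1$,
\be\label{mix}\Big\|\sup_s|Tg(\theta,s)|\Big\|_{L^{q'}(d\theta)}\le C\lambda^{\gamma(q)-1}.\ee
\end{lemma}
\begin{proof}
Let $H(s)$ be the integral of $g$ over $\{x\cdot\theta=s\}$. Then $|H^{(k)}|\le C_k\lambda^k$, and $Tg(\theta,\cdot)$ is a constant multiple of $|\partial_s|^{d-1}H$. The function $|z|^{d-1}/(1+z^{2d})$ and its derivative are in $L^2(\R)$, so it is the Fourier transform of an integrable function. By scaling,
$$\big\||\partial_s|^{d-1}H\big\|_\infty\le C\lambda^{d-1}\big(\|H\|_\infty+\lambda^{-2d}\|H^{(2d)}\|_\infty\big).$$
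Applying this to $H$ and to $H'$ gives (\ref{inf}).

Next, by the Cauchy--Schwarz inequality,
$$\sup_s|Tg(\theta,s)|^2\le C\lambda^d\int_\R|z|^{d-1}(1+|z|/\lambda)^{2d}|\hat g(z\theta)|^2dz.$$
Integrate in $\theta$ and use Plancherel's theorem. The result is at most $C\lambda^d$. This proves (\ref{mix}) for $q'\le2$. For $q'>2$, H\"older's inequality between this bound and (\ref{inf}) gives the exponent
$$\frac d2\cdot\frac2{q'}+(d-1)\Big(1-\frac2{q'}\Big)=1+\frac{d-2}q=\gamma(q)-1.\qedhere$$
\end{proof}

\subsection{Proof of Proposition \ref{noncrit}}
Let $f$ be $(r,J)$-admissible. Apply (\ref{mix}) to the components of $2^{j(r-1)}V_j$, with $\lambda=2^j$. By (\ref{ridge}), the Lipschitz constant of $f_\theta$ has $L^{q'}(d\theta)$ norm at most $C\sum_{j\le J}2^{j(\gamma-r)}$. So, for any probability measures on $\R^d$ with finite first moments,
\be\label{test}\int f\,d(\mu-\nu)\le C\,SW_{1,q}(\mu,\nu)\sum_{j=0}^J2^{j(\gamma-r)}.\ee
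Together with Lemma \ref{insert} this gives
$$W_r^r(\mu,\nu)\le C2^{-Jr}+Ct\sum_{j=0}^J2^{j(\gamma-r)}.$$
Choose the least $J\ge0$ with $2^{-J\gamma}\le t$. The three cases follow. \hfill$\Box$

\subsection{Proof of Proposition \ref{crit}}
The logarithm above comes from taking a supremum in $s$ separately for each direction and each scale. However, all the $\nu^\theta$ are projections of one measure. It will therefore be enough to control $f_\theta'$ on the hyperplanes through one point.

\begin{lemma}\label{pin}
Let $r=(d+2)/2$ and let $f$ be given by Lemma \ref{insert}. Then, uniformly in $J$,
$$\sup_{x\in B}\int|f_\theta'(x\cdot\theta)|^2d\theta\le C.$$
\end{lemma}
\begin{proof}
Let $g$ be a component of $\nabla f(x+\cdot)$. By (\ref{ridge}) it suffices to bound $Tg(\cdot,0)$ in $L^2(d\theta)$. We have $g=\sum_{j\le J}g_j$, where $|D^kg_j|\le C_k2^{j(k-d/2)}$. The supports of the $g_j$ lie in $5B$ and overlap at most three times.

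Let $\Pi_n$ be the projection on spherical harmonics of degree $n$. For a function $F$ on $\Sp$ put
$$[F]_\beta^2:=\sum_{n\ge1}n^{2\beta}\|\Pi_nF\|_2^2.$$
The function $Tg(\cdot,0)$ is even, and its mean is $g(0)$. For a spherical harmonic $Y$ of even degree $n\ge2$,
$$\int Tg(\theta,0)Y(\theta)d\theta=(2\pi)^{-d}\int\hat g(\xi)Y(\xi/|\xi|)d\xi.$$
By [S], Chapter III, Theorem 5, convolution with $\mathrm{p.v.}\,Y(y/|y|)|y|^{-d}$ has the Fourier multiplier $\kappa_nY(\xi/|\xi|)$, where
$$|\kappa_n|=\pi^{d/2}\,\Gamma(n/2)/\Gamma((n+d)/2)\asymp n^{-d/2}.$$
Passing to polar coordinates in this convolution, we get
$$\Pi_nTg(\cdot,0)=\frac{|\Sp|}{\kappa_n}\int_0^5\Pi_n\big(g(a\,\cdot)\big)\frac{da}a.$$
Since $|g(0)|\le C$, Minkowski's inequality yields
\be\label{sph}\|Tg(\cdot,0)\|_2\le C+C\int_0^5[g(a\,\cdot)]_{d/2}\,\frac{da}a.\ee

Fix $0<a\le5$. Put $F_j(\theta):=g_j(a\theta)$, $\lambda_j:=2^ja$ and $E_j:=\{\theta\ ;\ a\theta\in\mathrm{supp}(g_j)\}$. The measures of these sets satisfy $\sum_j|E_j|\le3$. The operator $\Delta_\Sp^d$ has order $2d$ and no term of order zero. Hence
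\be\label{two}
\|F_j\|_2\le C2^{-jd/2}|E_j|^{1/2},\qquad
[F_j]_{2d}\le\|\Delta_\Sp^dF_j\|_2\le C2^{-jd/2}(\lambda_j+\lambda_j^{2d})|E_j|^{1/2}.
\ee

If $\lambda_j\le1$, then $[F_j]_{d/2}\le[F_j]_{2d}\le Ca$, because $d\ge2$. These terms contribute at most $Ca\ln(10/a)$ in total.

For the other terms, let $P_i$ be the sum of the $\Pi_n$ with $2^i\le n<2^{i+1}$, $i\ge0$. As $2^{-jd/2}=a^{d/2}\lambda_j^{-d/2}$, (\ref{two}) gives
$$2^{id/2}\|P_iF_j\|_2\le Ca^{d/2}|E_j|^{1/2}\min\Big\{(2^i/\lambda_j)^{d/2},\ (\lambda_j/2^i)^{3d/2}\Big\}.$$
The last factor has bounded sums over $i$ and over $j$. By Schur's test,
$$\Big[\sum_{\lambda_j>1}F_j\Big]_{d/2}\le Ca^{d/2}\Big(\sum_j|E_j|\Big)^{1/2}\le Ca^{d/2}.$$
So the integral in (\ref{sph}) is bounded by a constant.
\end{proof}

We can now finish the proof. Take $f$ from Lemma \ref{insert}. By (\ref{ridge}) and (\ref{inf}),
$$\|f_\theta''\|_\infty\le C\sum_{j\le J}2^{j(1-r)}2^{jd}\le C2^{Jd/2}.$$
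Taylor's formula, integrated against an optimal coupling on the line, gives
$$\int f_\theta\,d(\mu^\theta-\nu^\theta)\le\|f_\theta'\|_{L^2(\nu^\theta)}W_2(\mu^\theta,\nu^\theta)+\tfrac12\|f_\theta''\|_\infty W_2^2(\mu^\theta,\nu^\theta).$$
By Lemma \ref{pin},
$$\int\|f_\theta'\|^2_{L^2(\nu^\theta)}d\theta=\int\!\!\int|f_\theta'(x\cdot\theta)|^2d\theta\,d\nu(x)\le C.$$
Integrating in $\theta$, and using (\ref{lin}) and the Cauchy--Schwarz inequality, we obtain
$$W_r^r(\mu,\nu)\le C\big(2^{-Jr}+t+2^{Jd/2}t^2\big).$$
Choose the least $J\ge0$ with $2^{-Jr}\le t$. Then $2^{Jd/2}\le2^{Jr}\le C/t$, and each term is at most $Ct$. \hfill$\Box$

\section{Measures of unbounded support}
\subsection{Proof of Theorem \ref{T3}}
We split space into dyadic shells, as in [FG]. Let $t>0$ be any upper bound for $SW_{1,q}(\mu,\nu)$, and let $R_n:=2^{n+1}$. Take a smooth dyadic partition of unity $\zeta_n\ge0$, $n\ge0$. Here $\zeta_n$ is supported in $\{|x|\le R_n\}$, and also in $\{|x|\ge R_n/4\}$ if $n\ge1$. The derivatives of $\zeta_n(R_n\cdot)$ are bounded uniformly in $n$. Put
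$$a_n:=\int\zeta_n\,d(\mu-\nu),\qquad\mu_n:=\zeta_n\mu+a_n^-\delta_0,\qquad\nu_n:=\zeta_n\nu+a_n^+\delta_0.$$
The measures $\mu_n,\nu_n$ have equal mass, which is at most $CR_n^{-m}$.

Since $\sum a_n=0$, the sum of their optimal plans couples $\mu+a\delta_0$ with $\nu+a\delta_0$, where $a=\sum a_n^+$. In this plan, the mass of $\mu$ sent to the added atom equals the mass of $\nu$ received from it. Couple these two parts directly, and use $|x-y|^r\le2^{r-1}(|x|^r+|y|^r)$. This shows that
\be\label{shell}W_r^r(\mu,\nu)\le2^{r-1}\sum_nW_r^r(\mu_n,\nu_n).\ee

Fix $n$, and write $R=R_n$, $\zeta=\zeta_n(R\,\cdot)$. After dilation by $1/R$, Lemma \ref{insert} gives an $(r,J)$-admissible $f$ such that
$$W_r^r(\mu_n,\nu_n)\le R^r\Big(C2^{-Jr}R^{-m}+\int g(x/R)\,d(\mu-\nu)(x)\Big),\qquad g:=(f-f(0))\zeta.$$
The function $g$ is admissible too, with larger constants. Indeed, let $N$ be the fundamental solution of the Laplacian. Then $f=\sum_jf_j$, where $f_j:=\sum_i\partial_iN*V_{j,i}$. As $\nabla N$ is locally integrable, the $f_j$ obey the bounds (\ref{adm}) on $4B$. It remains to write
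$$\nabla g=\sum_j(\zeta V_j+f_j\nabla\zeta)-f(0)\nabla\zeta.$$

Dilation divides $SW_{1,q}$ by $R$. Since $r<\gamma$, (\ref{test}) gives
$$W_r^r(\mu_n,\nu_n)\le CR^{r-m}\big(2^{-Jr}+tR^{m-1}2^{J(\gamma-r)}\big).$$
If $tR^{m-1}\le1$, choose the least $J\ge0$ with $2^{-J\gamma}\le tR^{m-1}$. Otherwise use the trivial bound $W_r^r(\mu_n,\nu_n)\le CR^{r-m}$. In both cases
$$W_r^r(\mu_n,\nu_n)\le C\,t^{r/\gamma}R^{\,r-m+(m-1)r/\gamma}.$$
The exponent of $R$ is negative exactly when $m>r(\gamma-1)/(\gamma-r)$. Summing in (\ref{shell}) yields $W_r^r(\mu,\nu)\le Ct^{r/\gamma}$. \hfill$\Box$

\begin{center}References\end{center}
\begin{description}
\item{[B]} Bonnotte, N.: {\it Unidimensional and evolution methods for optimal transportation}, Ph.D. thesis, Universit\'e Paris-Sud and Scuola Normale Superiore, 2013.
\item{[BB]} Bo{\l}botowski, K. and Bouchitt\'e, G.: {\it Kantorovich--Rubinstein duality theory for the Hessian}, preprint, 2024.
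\item{[BG]} Bobkov, S.G. and G\"otze, F.: {\it Quantified Cram\'er--Wold continuity theorem for the Kantorovich transport distance}, preprint, 2024.
\item{[CFMW]} Carlier, G., Figalli, A., M\'erigot, Q. and Wang, Y.: {\it Sharp comparisons between sliced Wasserstein and standard 1-Wasserstein distances}, preprint, 2025.
\item{[FG]} Fournier, N. and Guillin, A.: {\it On the rate of convergence in Wasserstein distance of the empirical measure}, Probab. Theory Related Fields 162 (2015), 707--738.
\item{[I]} Ilmanen, T.: {\it The level-set flow on a manifold}, Proc. Sympos. Pure Math. 54, Part 1, AMS, 1993.
\item{[KT]} Kitagawa, J. and Takatsu, A.: {\it Sliced optimal transport: is it a suitable replacement?}, preprint, 2023.
\item{[N]} Natterer, F.: {\it The Mathematics of Computerized Tomography}, Teubner and Wiley, 1986.
\item{[PS]} Park, S. and Slep\v cev, D.: {\it Geometry and analytic properties of the sliced Wasserstein space}, preprint, 2023.
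\item{[R]} Rio, E.: {\it Distances minimales et distances id\'eales}, C. R. Acad. Sci. Paris S\'er. I 326 (1998), 1127--1130.
\item{[RPDB]} Rabin, J., Peyr\'e, G., Delon, J. and Bernot, M.: {\it Wasserstein barycenter and its application to texture mixing}, in Scale Space and Variational Methods in Computer Vision (SSVM 2011), Springer.
\item{[S]} Stein, E.M.: {\it Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\item{[V]} Villani, C.: {\it Optimal Transport: Old and New}, Springer, 2009.
\item{[W]} Wolansky, G.: {\it From optimal transportation to optimal teleportation}, arXiv:1402.3990.
\end{description}

\end{document}
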